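\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\cn}{\operatorname{cn}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{On Dean's cycle decomposition conjecture:\\
true for treewidth at most $3$, false for treewidth $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cycle decomposition of a digraph is a partition of its arcs into directed cycles.
Dean (1986) conjectured that every Eulerian oriented graph on $n$ vertices has a cycle decomposition of size at most $\floor{2n/3}$.
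We disprove this conjecture.
For every $n\geq 3$, we construct an Eulerian oriented graph with $n$ vertices and treewidth at most $4$ whose smallest cycle decomposition has size $\floor{5n/7}-1$.
This exceeds the conjectured bound for $n=28$ and for all $n\geq 42$.
We also show that no counterexample has smaller treewidth.
Using reducing subgraphs, we prove that $\floor{2n/3}-1$ cycles suffice whenever the underlying graph has neither $K_5$ nor $K_{2,2,2}$ as a minor, and in particular whenever it has treewidth at most $3$.
This bound is attained for every $n\geq 3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{oriented graph} is an orientation of a simple graph.
We call a digraph \emph{Eulerian} if the in-degree of each vertex equals its out-degree.
A \emph{cycle decomposition} of a digraph $D$ is a family of directed cycles whose arc sets partition the arcs of $D$.
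Such a family exists exactly when $D$ is Eulerian, and its least possible size is the \emph{cycle number} of $D$, written $\cn(D)$.

Haj\'os (see~\cite{Lovasz}) conjectured that $\floor{(n-1)/2}$ cycles are enough to decompose any undirected Eulerian graph on $n$ vertices.
Jackson~\cite{Jackson} proposed the analogous statement for oriented graphs.
Dean~\cite{Dean} showed that Jackson's statement is false and replaced it with the following conjecture, which we quote from the account in~\cite{GGKO} (see also~\cite{PY}).

\begin{conjecture}[Dean, 1986]\label{conj:dean}
Every Eulerian oriented graph $D$ on $n$ vertices satisfies $\cn(D)\leq\floor{2n/3}$.
\end{conjecture}

For simple digraphs in which opposite arcs are allowed, Dean conjectured the bound $8n/3-3$.
Bienia and Meyniel~\cite{BM} and Bollob\'as and Scott~\cite{BS} conjectured a linear bound with an unspecified constant.
Copies of the complete symmetric digraph on four vertices, glued at one vertex, show that this constant is at least $4/3$~\cite{BM,Dean}, but that construction is not an oriented graph.
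The best general upper bound that we know in the literature is the following.

\begin{theorem}[Knierim, Larcher, Martinsson and Noever~\cite{KLMN}]
Every simple Eulerian digraph with $n$ vertices and maximum degree $\Delta$ can be decomposed into $O(n\log\Delta)$ cycles.
\end{theorem}

More is known about undirected graphs.
A linear bound was recently proved by OpenAI~\cite{OpenAI} and by Kim~\cite{Kim}.
Haj\'os' Conjecture holds for planar graphs~\cite{Seyffarth}, projective graphs~\cite{FX}, graphs of pathwidth at most~$6$~\cite{FGH}, and graphs of treewidth at most~$3$~\cite{BSCL}.
We are not aware of comparable results on Conjecture~\ref{conj:dean}, or of any earlier counterexample to it.

For treewidth at most~$3$, we use the technique of \emph{reducing subgraphs} of Botler, Sambinelli, Coelho and Lee~\cite{BSCL}.
They search a minimal counterexample for a few paths or cycles whose removal, followed by some liftings, eliminates enough vertices to pay for them.
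Their proof of Haj\'os' Conjecture for treewidth~$3$ removes one cycle through two vertices of degree~$2$.
Such a cycle need not exist in a digraph, even when the underlying graph is $2$-connected.
We therefore reduce locally, and we allow a reduction to run at a loss provided that the next one makes up for it.
The balance is recorded by a parameter that we call \emph{slack}.

Our counterexamples use a way of joining two oriented graphs under which slack is additive.
In~\cite{BSCL}, the small graphs that violate the desired bound are absorbed into reducing subgraphs and do no harm.
Here the opposite happens.
There is an exceptional oriented graph on seven vertices with slack $-1$, and the deficits of its copies accumulate when they are joined.

We obtain two main results.
First, Conjecture~\ref{conj:dean} is false by a linear margin: for every $n\geq3$, some connected Eulerian oriented graph with $n$ vertices and treewidth at most~$4$ has cycle number $\floor{5n/7}-1$ (Theorem~\ref{thm:counter}).
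Second, among Eulerian oriented graphs with $n\geq 3$ vertices and treewidth at most~$3$, the largest cycle number is exactly $\floor{2n/3}-1$ (Corollaries~\ref{cor:tw3} and~\ref{cor:tight}).
The upper bound holds for all orientations of graphs with no $K_5$ or $K_{2,2,2}$ minor.

Section~\ref{sec:reducing} develops reducing subgraphs for digraphs, and Section~\ref{sec:tw3} applies them to prove the upper bound.
Section~\ref{sec:tw4} contains the counterexamples; its proofs do not depend on the two preceding sections.
Section~\ref{sec:conclusion} lists some open questions.

\subsection*{Notation}

A \emph{multidigraph} is a finite digraph that may have parallel and opposite arcs, but no loops.
We write $V(D)$ and $A(D)$ for its vertex and arc sets, and $xy$ for an arc from $x$ to $y$.
Paths and cycles are always directed, and a \emph{digon} is a cycle of length~$2$.
Isolated vertices are discarded whenever they arise, so a \emph{nonempty} multidigraph has an arc.
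We do not require Eulerian multidigraphs to be connected.
Recall that each component of an Eulerian multidigraph is strongly connected.

The underlying simple graph of $D$ is denoted by $G(D)$.
The words \emph{edge}, \emph{neighbor}, \emph{adjacent}, \emph{connected}, \emph{block} and \emph{treewidth} refer to $G(D)$, and $N(v)$ is the set of neighbors of $v$.
An edge $\{x,y\}$ \emph{carries} all the arcs between $x$ and $y$, in both directions.
It is \emph{single} if it carries one arc, and \emph{multiple} otherwise.

\section{Reducing subgraphs}\label{sec:reducing}

Our reductions create multiple edges, so we work with multidigraphs.
As in the multigraph form of Haj\'os' Conjecture used by Fan and Xu~\cite{FX}, each surplus arc is counted as a vertex.
The \emph{weight} of $D$ is
\[
\mu(D)=|V(D)|+|A(D)|-|E(G(D))|.
\]
Thus each vertex contributes $1$, and an edge carrying $k$ arcs contributes $k-1$.
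Deleting arcs never increases the weight, and the weight of an oriented graph is its number of vertices.
The \emph{slack} of a nonempty Eulerian multidigraph $D$ is
\[
\sigma(D)=2\mu(D)-3-3\cn(D).
\]
Digons and directed triangles have slack $0$.
Conjecture~\ref{conj:dean} asserts that oriented graphs have slack at least $-3$.

Let $r\geq0$ be an integer.
An \emph{$r$-reduction} of $D$ is a nonempty Eulerian multidigraph $D'$ such that $D'$ has fewer arcs than $D$, the graph $G(D')$ is a minor of $G(D)$, and $\cn(D)\leq\cn(D')+r$.
Its \emph{value} is $2(\mu(D)-\mu(D'))-3r$.

Most of our reductions arise as follows.
If the only arcs at a vertex $v$ are $xv$ and $vy$, with $x\neq y$, then we may \emph{suppress} $v$ by replacing these two arcs with a new arc $xy$.
Let $H$ be a union of $r\geq 1$ arc-disjoint cycles of $D$.
Deleting the arcs of $H$ and then suppressing some vertices yields an $r$-reduction, provided that some arc remains.
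If its value is nonnegative, that is, if the weight drops by at least $3r/2$, then we call $H$ a \emph{reducing subgraph}.

It is convenient to give the induction hypothesis a name.
A nonempty Eulerian multidigraph $D$ is \emph{tame} if $\sigma(F)\geq0$ for every nonempty Eulerian multidigraph $F$ such that $F$ has fewer arcs than $D$ and $G(F)$ is a minor of $G(D)$.

\begin{lemma}\label{lem:reduction}
If $D'$ is a reduction of $D$ of value $k$, then $\sigma(D)\geq\sigma(D')+k$.
If $D$ is also tame, then $D'$ is tame and $\sigma(D)\geq k$.
\end{lemma}

\begin{proof}
Let $D'$ be an $r$-reduction. Then
\[
\sigma(D)-\sigma(D')=2(\mu(D)-\mu(D'))-3(\cn(D)-\cn(D'))\geq k.
\]
If $D$ is tame, then $\sigma(D')\geq0$, and $D'$ is tame because the minor relation is transitive.
\end{proof}

\begin{lemma}\label{lem:blocks}
If $D$ is tame and has $k\geq2$ blocks, then $\sigma(D)\geq k-1$.
\end{lemma}

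\begin{proof}
Each cycle lies in one block.
Hence the blocks $B_1,\ldots,B_k$ are Eulerian and $\cn(D)=\sum_i\cn(B_i)$.
Since $|V(D)|-1\geq\sum_i(|V(B_i)|-1)$, we have $\mu(D)-1\geq\sum_i(\mu(B_i)-1)$.
Therefore $\sigma(D)+1\geq\sum_i(\sigma(B_i)+1)\geq k$.
\end{proof}

\begin{lemma}\label{lem:multiple}
Let $D$ be tame with $\sigma(D)\leq0$. Then
\begin{enumerate}[(i)]
\item no cycle of $D$ uses two different multiple edges; and
\item an edge that carries a digon carries no other arc.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, delete the offending cycle.
If (ii) fails, delete the digon.
In both cases some arc remains and the weight drops by at least $2$.
This gives a $1$-reduction of value at least $1$, contrary to Lemma~\ref{lem:reduction}.
\end{proof}

We say that a vertex $v$ has \emph{type $(a,b,c)$} if $a,b,c$ are distinct and pairwise adjacent, and there are exactly four arcs at $v$, namely
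\[
av,\qquad vb,\qquad cv,\qquad vc.
\]
Reversing all the arcs of $D$ turns type $(a,b,c)$ into type $(b,a,c)$.
The next lemma is our main tool.
We use it both to describe a minimal counterexample and to show that certain smaller digraphs have positive slack.

\begin{lemma}\label{lem:type}
Let $D$ be tame, with at least three vertices and $\sigma(D)\leq0$.
If a vertex $v$ lies on a digon and has at most three neighbors, then $v$ has type $(a,b,c)$ for some $a,b,c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocks}, $G(D)$ is $2$-connected.
Let $vcv$ be a digon.
By Lemma~\ref{lem:multiple}(ii), the edge $\{v,c\}$ carries no other arc.
Deleting the digon leaves a connected Eulerian multidigraph on the same vertices.
It contains a path from $v$ to $c$ and a path from $c$ to $v$, each of length at least $2$.
Hence $D$ has a cycle $C_1$ containing a path $cvb$ and a cycle $C_2$ containing a path $avc$, where $a,b\neq c$.

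Both cycles use the multiple edge $\{v,c\}$.
By Lemma~\ref{lem:multiple}(i), the edges $\{v,a\}$ and $\{v,b\}$ are single, and so $a\neq b$.
Thus $N(v)=\{a,b,c\}$, and the arcs at $v$ are as required.

Suppose that two of $a,b,c$ are not adjacent.
Let $H$ be the digon $vcv$ if these are $a$ and $b$, let $H=C_1$ if they are $a$ and $c$, and let $H=C_2$ if they are $b$ and $c$.
Delete the arcs of $H$ and suppress $v$.
The new arc joins the two non-adjacent vertices, so it adds nothing to the weight.
The vertex $v$ and the multiple edge $\{v,c\}$ have disappeared, so the weight drops by at least $2$.
We obtain a $1$-reduction of value at least $1$, contrary to Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{Liftings}

To \emph{lift} two arcs $xv$ and $vy$, where $x\neq y$, is to replace them with a new arc $xy$.
Suppose that all the arcs at $v$ are lifted in pairs.
A cycle decomposition of the resulting multidigraph gives one of $D$ of the same size, as long as no cycle contains two new arcs.
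Here are two situations in which this can be arranged.

\begin{lemma}\label{lem:lifting}
Let $v$ be a vertex of an Eulerian multidigraph $D$, and suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $v$ lies on no digon, and it has only one out-neighbor or only one in-neighbor;
\item $v$ has type $(a,b,c)$, and $D$ has an arc $ac$ or an arc $cb$.
\end{enumerate}
Then $D$ has a $0$-reduction $D'$ with $\mu(D')\leq\mu(D)$.
\end{lemma}

\begin{proof}
(i) By symmetry, assume that all $k$ arcs leaving $v$ go to a vertex $c$.
Lift each arc entering $v$ with one of these arcs, and call the result $D'$.
No loop arises, since $v$ lies on no digon, and $G(D')$ is obtained from $G(D)$ by contracting $\{v,c\}$.
All new arcs enter $c$, so a cycle contains at most one of them.
Hence $\cn(D)\leq\cn(D')$.
The vertex $v$ and the edge $\{v,c\}$ together contributed $k$ to the weight, and the new arcs add at most $k$.

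(ii) By symmetry, assume that $D$ has an arc $ac$.
Lift $av$ with $vc$, lift $cv$ with $vb$, and call the result $D'$.
Then $G(D')=G(D)-v$ and $\mu(D')=\mu(D)-2+2=\mu(D)$.
In a minimum cycle decomposition of $D'$, the old and the new arc from $a$ to $c$ lie on different cycles.
At most one of these two cycles contains the new arc $cb$.
After exchanging the two parallel arcs if necessary, the two new arcs lie on different cycles.
Hence $\cn(D)\leq\cn(D')$.
\end{proof}

A vertex $v$ of type $(a,b,c)$ is \emph{special} if the edges $\{a,c\}$ and $\{b,c\}$ are single and carry the arcs $ca$ and $bc$.
In this case we call these two edges the \emph{legs} of $v$, and we call $\{a,b\}$ its \emph{base}.
A special vertex can be removed at a loss of one unit of slack.

\begin{lemma}\label{lem:cut}
Let $v$ be a special vertex of an Eulerian multidigraph $D$, with legs $e$ and $f$.
Then $D$ has a reduction of value $-1$ that is obtained by deleting $v$, deleting the arc carried by $e$, and adding one arc to $f$ so that $f$ carries a digon.
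\end{lemma}

\begin{proof}
Let $v$ have type $(a,b,c)$.
By symmetry, assume that $e=\{a,c\}$.
Delete the triangle $avca$ and suppress $v$.
The new arc $cb$ forms a digon with $bc$.
The weight drops by $2-1=1$, so this $1$-reduction has value $-1$.
\end{proof}

We refer to this operation as \emph{eliminating $v$ through $e$}.
Afterwards, the ends of $e$ are not adjacent.

\section{Oriented graphs with treewidth at most three}\label{sec:tw3}

We use the following classical theorem.
It is not needed for graphs of treewidth at most $3$, since all their minors have a vertex of degree at most $3$.

\begin{theorem}[Halin and Jung~\cite{HJ}]\label{thm:hj}
Every graph with minimum degree at least $4$ has $K_5$ or $K_{2,2,2}$ as a minor.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $D$ be a nonempty Eulerian multidigraph such that $G(D)$ has neither $K_5$ nor $K_{2,2,2}$ as a minor.
Then $3\cn(D)\leq2\mu(D)-3$.
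\end{theorem}

\begin{proof}
Let $D$ be a counterexample with as few arcs as possible.
Then $D$ is tame and $\sigma(D)\leq-1$.
By Lemma~\ref{lem:reduction}, $D$ has no reduction of nonnegative value, and in particular it has no reducing subgraph.
If $D$ had only two vertices, it would be a digon by Lemma~\ref{lem:multiple}(ii), and its slack would be $0$.
So $D$ has at least three vertices.

Call a vertex a \emph{terminal} if it has at most three neighbors, and let $T$ be the set of terminals.
By Theorem~\ref{thm:hj}, $T\neq\emptyset$.

\begin{claim}\label{cl:special}
Every terminal is special.
\end{claim}

\begin{proof}
Let $v$ be a terminal.
If $v$ lies on no digon, then its in-neighbors and out-neighbors form two disjoint nonempty sets of total size at most $3$.
One of these sets has a single element, and Lemma~\ref{lem:lifting}(i) gives a reduction of nonnegative value.
Hence $v$ lies on a digon, and by Lemma~\ref{lem:type} it has some type $(a,b,c)$.

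By Lemma~\ref{lem:lifting}(ii), $D$ has no arc $ac$ and no arc $cb$.
Since $a,b,c$ are pairwise adjacent, it has arcs $ca$ and $bc$.
The triangles $avca$ and $cvbc$ both use the multiple edge $\{v,c\}$.
By Lemma~\ref{lem:multiple}(i), the edges $\{a,c\}$ and $\{b,c\}$ are single.
\end{proof}

\begin{claim}\label{cl:independent}
No two terminals are adjacent.
\end{claim}

\begin{proof}
Let $v$ be a terminal of type $(a,b,c)$, and suppose that one of $a,b,c$ is a terminal.
The set $\{v,a,b,c\}$ is a clique, so this second terminal has no neighbor outside it.

Suppose first that $c$ is a terminal.
Delete the cycles $avbca$ and $vcv$.
This removes the vertices $v$ and $c$ and the multiple edge $\{v,c\}$, while the edge $\{a,b\}$ remains.
The weight drops by at least $3$, so the two cycles form a reducing subgraph, a contradiction.

By symmetry, we may now assume that $a$ is a terminal.
The edges $\{a,v\}$ and $\{a,c\}$ are single, so by Claim~\ref{cl:special} the edge $\{a,b\}$ carries exactly a digon.
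Delete the digons $aba$ and $vcv$, and suppress $a$ and $v$.
This turns the path $cavb$ into an arc $cb$.
Two vertices and two multiple edges disappear, and the new arc adds $1$ to the weight.
The weight drops by $3$, so the two digons form a reducing subgraph, again a contradiction.
\end{proof}

\begin{claim}\label{cl:legs}
If $v$ and $v'$ are distinct terminals, then no leg of $v$ has both ends in $N(v')$.
\end{claim}

\begin{proof}
Suppose that $e$ is such a leg, and let $D_1$ be obtained by eliminating $v$ through $e$.
By Claim~\ref{cl:independent}, the arcs at $v'$ are unchanged.
Thus, in $D_1$, the vertex $v'$ lies on a digon and has three neighbors, two of which are not adjacent.
Since $D_1$ is tame, Lemma~\ref{lem:type} gives $\sigma(D_1)\geq1$.
Then $\sigma(D)\geq\sigma(D_1)-1\geq0$, a contradiction.
\end{proof}

By Claim~\ref{cl:independent}, the graph $G(D)-T$ has a vertex.
By Theorem~\ref{thm:hj}, it has a vertex $u$ such that the set $X=N(u)\setminus T$ has at most three elements.
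Since $u\notin T$, at least one terminal is adjacent to $u$.
If $v$ is any terminal adjacent to $u$, then $N(v)$ is a clique that contains no terminal, and so
\begin{equation}\label{eq:X}
N(v)\setminus\{u\}\subseteq X.
\end{equation}
We distinguish two cases.

\medskip
\noindent\textbf{(i) Exactly one terminal $v$ is adjacent to $u$.}
Suppose first that $u$ is an end of the base of $v$.
Let $D_1$ be obtained by eliminating $v$ through the leg that does not contain $u$.
In $D_1$, the vertex $u$ lies on a digon, it has at most three neighbors, and two of them are not adjacent.

Otherwise, $u$ is the common end of the two legs of $v$.
Let $D_1$ be obtained by eliminating $v$ through either leg.
In $D_1$, the vertex $u$ lies on a digon and has at most two neighbors.

In both situations $D_1$ is tame and contains the three former neighbors of $v$.
Lemma~\ref{lem:type} gives $\sigma(D_1)\geq1$, and hence $\sigma(D)\geq0$, a contradiction.

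\medskip
\noindent\textbf{(ii) Two distinct terminals $v$ and $v'$ are adjacent to $u$.}
By~\eqref{eq:X}, the terminals $v$ and $v'$ have a common neighbor $x\in X$.
By Claim~\ref{cl:legs}, the edge $\{u,x\}$ is a leg of neither of them, so it is the base of both.
Write $N(v)=\{u,x,y\}$ and $N(v')=\{u,x,z\}$.
Claim~\ref{cl:legs} also gives $y\neq z$, and so $X=\{x,y,z\}$.
By the same argument, a third terminal adjacent to $u$ would have base $\{u,x\}$ and a neighbor in $X\setminus\{x,y,z\}$.
Hence $N(u)=\{v,v',x,y,z\}$.

Eliminate $v$ through $\{x,y\}$.
This leaves $v'$ special, with the same legs as before.
Now eliminate $v'$ through $\{u,z\}$, and call the result $D_2$.
Then $D_2$ is tame and $\sigma(D)\geq\sigma(D_2)-2$.
It suffices to show that $\sigma(D_2)\geq2$.

In $D_2$, the only neighbors of $u$ are $x$ and $y$, these two vertices are not adjacent, and $x$ is adjacent to $z$.
The edge $\{u,y\}$ carries exactly a digon.
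Since $D_2$ is Eulerian, $\{u,x\}$ carries equally many arcs in each direction.
These arcs are the same as in $D$, so they form exactly a digon by Lemma~\ref{lem:multiple}(ii).
In particular, $D_2-u$ is Eulerian.

Suppose that $D_2-u$ has a path from $y$ to $x$.
Delete the cycle formed by this path and the path $xuy$, and suppress $u$.
One vertex and two multiple edges disappear, and the new arc $yx$ adds nothing to the weight.
This is a $1$-reduction of value at least $3$, so $\sigma(D_2)\geq3$.

If there is no such path, then $x$ and $y$ lie in different components of $G(D_2)-u$.
The edges $\{u,x\}$ and $\{u,y\}$ are then blocks of $D_2$, and the edge $\{x,z\}$ lies in a third block.
By Lemma~\ref{lem:blocks}, $\sigma(D_2)\geq2$.

In either case $\sigma(D)\geq0$, and this contradiction completes the proof.
\end{proof}

Both $K_5$ and $K_{2,2,2}$ have treewidth $4$, and taking minors does not increase treewidth.
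We therefore obtain Conjecture~\ref{conj:dean}, with one cycle to spare, for the following graphs.

\begin{corollary}\label{cor:tw3}
Let $D$ be an Eulerian oriented graph on $n\geq3$ vertices.
If $G(D)$ has no $K_5$ or $K_{2,2,2}$ minor, and in particular if it has treewidth at most $3$, then $\cn(D)\leq\floor{2n/3}-1$.
\end{corollary}

For comparison, the same reductions show that Haj\'os' bound remains valid for oriented graphs of treewidth at most~$2$.

\begin{proposition}\label{prop:tw2}
Every nonempty Eulerian multidigraph $D$ with treewidth at most $2$ satisfies $2\cn(D)\leq\mu(D)-1$.
\end{proposition}

\begin{proof}
Let $D$ be a counterexample with as few arcs as possible.
It is not a digon, and by the inequalities in the proof of Lemma~\ref{lem:blocks} it has only one block.
By minimality, $D$ has no $1$-reduction that lowers the weight by $2$ or more, so both conclusions of Lemma~\ref{lem:multiple} hold for $D$.
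Consequently, $D$ has at least three vertices.

Let $v$ be a vertex with at most two neighbors.
By Lemma~\ref{lem:lifting}(i) and minimality, $v$ lies on a digon.
The first two paragraphs of the proof of Lemma~\ref{lem:type} use only $2$-connectivity and the conclusions of Lemma~\ref{lem:multiple}.
They show that $v$ has three distinct neighbors, a contradiction.
\end{proof}

\section{Counterexamples with treewidth four}\label{sec:tw4}

The first reducing subgraph in Claim~\ref{cl:independent} consists of a $4$-cycle and a digon, and it lowers the weight by $3$.
Subdividing one arc of the digon turns it into a triangle that is attached to the rest of the digraph by a $4$-cycle.
The join defined below resembles the reverse of this reduction, with other oriented graphs in the place of the triangle.

\subsection{Rigid edges}

Let $e$ be an edge of an Eulerian multidigraph $D$.
We write $D+ke$ for the multidigraph obtained by adding $k$ digons between the ends of $e$.
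Clearly $\cn(D+ke)\leq\cn(D)+k$.
We call $e$ \emph{rigid} in $D$ if equality holds for every $k\geq0$.
In this case $e$ is also rigid in each $D+ke$.
For example, every edge $e$ of a directed triangle is rigid, because the ends of $e$ have out-degree $k+1$ once $k$ digons are added.

Let $D_1$ and $D_2$ be vertex-disjoint Eulerian multidigraphs, with edges $\{a,b\}$ and $\{x,y\}$, respectively.
Their \emph{join} along these edges is obtained from $D_1\cup D_2$ by adding the four arcs of the cycle $axbya$.
This operation is reminiscent of the $4$-cycle sums in the work of Robertson, Seymour and Thomas~\cite{RST}.
A join of two connected oriented graphs is a connected oriented graph.
Moreover, the treewidth of the join is at most $\max\{3,\tw(D_1),\tw(D_2)\}$.
To see this, take tree-decompositions of $G(D_1)$ and $G(D_2)$, and link a bag containing $\{a,b\}$ to a bag containing $\{x,y\}$ through the new bag $\{a,b,x,y\}$.

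\begin{lemma}\label{lem:join}
Let $D$ be the join of $D_1$ and $D_2$ along $e=\{a,b\}$ and $f=\{x,y\}$.
If $e$ is rigid in $D_1$ and $f$ is rigid in $D_2$, then
\[
\cn(D)=\cn(D_1)+\cn(D_2)+1,
\]
and $e$ is rigid in $D$.
\end{lemma}

\begin{proof}
Put $m=\cn(D_1)+\cn(D_2)+1$.
Clearly $\cn(D)\leq m$.
Let $\mathcal C$ be any cycle decomposition of $D$.
The only arcs from $D_1$ to $D_2$ are $ax$ and $by$, and the only arcs from $D_2$ to $D_1$ are $xb$ and $ya$.
Each cycle crosses equally often in the two directions, so one of the following holds.

\begin{enumerate}[(a)]
\item One cycle of $\mathcal C$ contains all four arcs.
It is then the cycle $axbya$.
The other cycles decompose $D_1$ and $D_2$, so $|\mathcal C|\geq m$.

\item One cycle contains $ax$ and $xb$, and another contains $by$ and $ya$.
All other arcs of these two cycles lie in $D_1$.
Replace the path $axb$ with a new arc $ab$, and the path $bya$ with a new arc $ba$.
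This turns $\mathcal C$ into a cycle decomposition of the disjoint union of $D_1+e$ and $D_2$.
Since $e$ is rigid in $D_1$, we have $|\mathcal C|\geq m$.

\item One cycle contains $ya$ and $ax$, and another contains $xb$ and $by$.
As in (b), we obtain a decomposition of the disjoint union of $D_1$ and $D_2+f$.
Since $f$ is rigid in $D_2$, we have $|\mathcal C|\geq m$.
\end{enumerate}

Thus $\cn(D)=m$.
Finally, $D+ke$ is the join of $D_1+ke$ and $D_2$, and $e$ is rigid in $D_1+ke$.
By what we have just proved, $\cn(D+ke)=m+k$.
\end{proof}

In terms of slack, Lemma~\ref{lem:join} says that $\sigma(D)=\sigma(D_1)+\sigma(D_2)$.
Joining triangles keeps the slack unchanged, and gives the next lemma.

\begin{lemma}\label{lem:padding}
Let $D$ be a connected Eulerian oriented graph with a rigid edge, and let $r\geq0$.
There is a connected Eulerian oriented graph with $|V(D)|+r$ vertices, cycle number $\cn(D)+\floor{2r/3}$, and treewidth at most $\max\{3,\tw(D)\}$.
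\end{lemma}

\begin{proof}
Join $\floor{r/3}$ directed triangles to $D$, one after another, along its rigid edge.
By Lemma~\ref{lem:join}, each triangle adds $3$ to the number of vertices and $2$ to the cycle number.
If $r\equiv1\pmod3$, also subdivide an arc, which does not change the cycle number.
If $r\equiv2\pmod3$, also attach a directed triangle at a single vertex, which adds $1$ to the cycle number.
None of these steps raises the treewidth above $\max\{3,\tw(D)\}$.
\end{proof}

Taking $D$ to be a directed triangle and $r=n-3$, we see that Corollary~\ref{cor:tw3} cannot be improved for any $n$.

\begin{corollary}\label{cor:tight}
For every $n\geq3$, there is a connected Eulerian oriented graph with $n$ vertices, treewidth at most $3$, and cycle number $\floor{2n/3}-1$.
\end{corollary}

\subsection{An exceptional oriented graph}

By Theorem~\ref{thm:main}, an oriented graph with negative slack must have a $K_5$ or $K_{2,2,2}$ minor.
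We build one from $K_{2,2,2}$.
Let $J$ be the oriented graph with vertices $c,w,z,p_1,p_2,q_1,q_2$ and the following fifteen arcs:
\[
cp_i,\quad wp_i,\quad p_iq_j,\quad q_jc,\quad q_jw\quad(i,j\in\{1,2\}),
\qquad cw,\quad wz,\quad zc.
\]
The first twelve arcs form a directed triangle in which every vertex has been doubled, and the last three form a directed triangle.
Hence $J$ is connected and Eulerian.
The bags
\[
\{c,w,p_1,p_2,q_1\},\qquad\{c,w,p_1,p_2,q_2\},\qquad\{c,w,z\},
\]
in this order, show that its treewidth is at most $4$.

It is well known that the doubled triangle has no decomposition into two Hamilton cycles (see, e.g.,~\cite{Ng}), and the proof below is a variant of that observation.
We do not claim that the small graph $J$ is itself new.
What we need is that the obstruction survives the addition of digons.

\begin{lemma}\label{lem:J}
We have $\cn(J)=4$, and the edge $e=\{c,z\}$ is rigid in $J$.
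\end{lemma}

\begin{proof}
The four cycles
\[
cp_1q_1wp_2q_2c,\qquad cp_2q_1c,\qquad wp_1q_2w,\qquad cwzc
\]
decompose $J$.
It remains to show that $\cn(J+ke)\geq k+4$ for every $k\geq0$.

The vertex $c$ has out-degree $k+3$ in $J+ke$, so exactly $k+3$ cycles of any decomposition contain $c$.
Suppose that some decomposition has no other cycle.
We read each of its cycles starting from $c$.
The only out-neighbor of $z$ is $c$, so the $k$ cycles that start with an arc $cz$ are digons.
Since $w$ has in-degree $3$, each of the three remaining cycles contains $w$.

For $i\in\{1,2\}$, let $C_i$ be the cycle that starts with $cp_i$.
Its next vertex is $q_1$ or $q_2$, and from there it must go to $w$, since otherwise it would return to $c$ without meeting $w$.
The cycles $C_1$ and $C_2$ enter $w$ by different arcs.
After exchanging the names of $q_1$ and $q_2$ if necessary, $C_1$ starts with $cp_1q_1w$ and $C_2$ starts with $cp_2q_2w$.

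At most one of $C_1$ and $C_2$ contains the arc $wz$.
By symmetry, assume that $C_1$ does not.
As $C_1$ has already visited $p_1$, it continues from $w$ to $p_2$.
It cannot go on to $q_1$, which it has already visited.
It cannot go on to $q_2$ either, because the arc $p_2q_2$ belongs to $C_2$.
This contradiction shows that every decomposition has at least $k+4$ cycles.
\end{proof}

Thus $\sigma(J)=-1$.
On its own, $J$ satisfies Conjecture~\ref{conj:dean} with equality, but a join of four copies of $J$ has slack $-4$.

\begin{theorem}\label{thm:counter}
For every $n\geq3$, there is a connected Eulerian oriented graph $D$ with $n$ vertices and treewidth at most $4$ such that
\[
\cn(D)=\floor{5n/7}-1.
\]
In particular, Conjecture~\ref{conj:dean} fails for $n=28$ and for every $n\geq42$.
\end{theorem}

\begin{proof}
Let $J_1=J$, and let $e$ be its edge $\{c,z\}$.
For $s\geq1$, let $J_{s+1}$ be the join of $J_s$ and a new copy of $J$, along $e$ and the edge $\{c,z\}$ of the new copy.
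By Lemmas~\ref{lem:join} and~\ref{lem:J} and induction on $s$, the edge $e$ is rigid in $J_s$, and
\[
|V(J_s)|=7s,\qquad \cn(J_s)=4s+(s-1)=5s-1.
\]
Each $J_s$ is a connected Eulerian oriented graph with treewidth at most $4$.

Write $n=7s+r$ with $0\leq r\leq6$.
For these values of $r$ we have $\floor{2r/3}=\floor{5r/7}$.
If $s=0$, the required oriented graph is given by Corollary~\ref{cor:tight}.
If $s\geq1$, apply Lemma~\ref{lem:padding} to $J_s$.
The result has $n$ vertices and cycle number $5s-1+\floor{5r/7}=\floor{5n/7}-1$.

Finally, $J_4$ has $28$ vertices and cycle number $19$, whereas $\floor{2\cdot28/3}=18$.
For $n\geq42$ we have $5n/7\geq2n/3+2$, and so $\floor{5n/7}-1>\floor{2n/3}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Let $f_k(n)$ be the largest cycle number of an Eulerian oriented graph with $n\geq3$ vertices and treewidth at most $k$.
We have shown that
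\[
f_2(n)\leq\left\lfloor\frac{n-1}{2}\right\rfloor,\qquad
f_3(n)=\left\lfloor\frac{2n}{3}\right\rfloor-1,\qquad
f_4(n)\geq\left\lfloor\frac{5n}{7}\right\rfloor-1.
\]
So Haj\'os' bound holds for oriented graphs up to treewidth $2$, and Dean's bound holds up to treewidth $3$, and neither holds any further.
The underlying graphs of the $J_s$ are $2$-connected, so Conjecture~\ref{conj:dean} cannot be repaired by excluding cut-vertices, nor by adding a term $o(n)$.

We do not know whether $5/7$ is the right constant, even for treewidth~$4$.
By Lemma~\ref{lem:join}, a single Eulerian oriented graph $F$ with a rigid edge and $\cn(F)+1>\frac57|V(F)|$ would give a larger one.
Our constructions say nothing about Dean's bound $8n/3-3$ for digraphs with digons.
Finally, $G(J)$ has a $K_5$ minor, so our counterexamples are not planar.
It would be interesting to decide whether Corollary~\ref{cor:tw3} extends to all planar oriented graphs.

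\begin{thebibliography}{99}

\bibitem{BM}
W.~Bienia and H.~Meyniel.
Partitions of digraphs into paths or circuits.
\emph{Discrete Math.} 61 (1986), 329--331.

\bibitem{BS}
B.~Bollob\'as and A.~D. Scott.
A proof of a conjecture of Bondy concerning paths in weighted digraphs.
\emph{J. Combin. Theory Ser. B} 66 (1996), 283--292.

\bibitem{BSCL}
F.~Botler, M.~Sambinelli, R.~S. Coelho, and O.~Lee.
On Gallai's and Haj\'os' Conjectures for graphs with treewidth at most 3.
arXiv:1706.04334, 2017.

\bibitem{Dean}
N.~Dean.
What is the smallest number of dicycles in a dicycle decomposition of an Eulerian digraph?
\emph{J. Graph Theory} 10 (1986), 299--308.

\bibitem{FX}
G.~Fan and B.~Xu.
Haj\'os' conjecture and projective graphs.
\emph{Discrete Math.} 252 (2002), 91--101.

\bibitem{FGH}
E.~Fuchs, L.~Gellert, and I.~Heinrich.
Cycle decompositions of pathwidth-6 graphs.
arXiv:1705.07066, 2017.

\bibitem{GGKO}
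A.~Gir\~ao, B.~Granet, D.~K\"uhn, and D.~Osthus.
Path and cycle decompositions of dense graphs.
\emph{J. London Math. Soc.} 104 (2021), 1085--1134.

\bibitem{HJ}
R.~Halin and H.~A. Jung.
\"Uber Minimalstrukturen von Graphen, insbesondere von $n$-fach zusammenh\"angenden Graphen.
\emph{Math. Ann.} 152 (1963), 75--94.

\bibitem{Jackson}
B.~Jackson.
Decompositions of graphs into cycles.
In \emph{Regards sur la th\'eorie des graphes}, Presses Polytechniques Romandes, 1980.

\bibitem{Kim}
J.~Kim.
A proof of the Erd\H{o}s--Gallai cycle decomposition conjecture.
arXiv:2610.07840, 2026.

\bibitem{KLMN}
C.~Knierim, M.~Larcher, A.~Martinsson, and A.~Noever.
Long cycles, heavy cycles and cycle decompositions in digraphs.
\emph{J. Combin. Theory Ser. B} 148 (2021), 125--148.

\bibitem{Lovasz}
L.~Lov\'asz.
On covering of graphs.
In \emph{Theory of Graphs}, Academic Press, 1968, 231--236.

\bibitem{Ng}
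L.~L. Ng.
Hamiltonian decomposition of lexicographic products of digraphs.
\emph{J. Combin. Theory Ser. B} 73 (1998), 119--129.

\bibitem{OpenAI}
OpenAI.
A linear cycle-and-edge decomposition of every graph.
Preprint, September 2026.

\bibitem{PY}
V.~Patel and M.~A. Y{\i}ld{\i}z.
Path decompositions of oriented graphs.
arXiv:2411.06982, 2024.

\bibitem{RST}
N.~Robertson, P.~D. Seymour, and R.~Thomas.
Permanents, Pfaffian orientations, and even directed circuits.
\emph{Ann. of Math.} 150 (1999), 929--975.

\bibitem{Seyffarth}
K.~Seyffarth.
Haj\'os' conjecture and small cycle double covers of planar graphs.
\emph{Discrete Math.} 101 (1992), 291--306.

\end{thebibliography}

\end{document}
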